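\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}

\title{Enumeration of max-pooling responses by their last run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the generating functions of Escobar, Gallardo, Gonz\'alez Anaya, Gonz\'alez, Mont\'ufar and Morales for the number of linearity regions of a 1D max-pooling layer. We record where each window attains its maximum and count the resulting words in two ways: by deleting the last letter, and by deleting the last run of equal letters. This gives two linear equations, whose solution is one formula covering all window sizes and strides. We also give short proofs of the same authors' counts of facets in 1D and of vertices in a special case of 2D max-pooling.
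\end{abstract}

\maketitle

\section{Introduction}

A max-pooling layer of a convolutional neural network slides a window across an array and reports the largest entry seen at each stop. The resulting function is piecewise linear, and the number of its linear pieces is one measure of its complexity. Such counts have been studied for many architectures, often by passing to the vertices of a Minkowski sum of polytopes; see, e.g., \cite{MPCB,MRZ}.

For max-pooling the summands are simplices. Given a nonempty subset $\lambda$ of a finite set $\Lambda$ of positions, let $\Delta_\lambda\subseteq\R^\Lambda$ be the convex hull of the basis vectors $e_a$ with $a\in\lambda$. The linearity regions of a layer with windows $\lambda_0,\ldots,\lambda_{n-1}$ correspond to the vertices of $\sum_j\Delta_{\lambda_j}$. This leads to the following question, studied in \cite{E+}.

\begin{problem}
Count the vertices, and other faces, of $\sum_j\Delta_{\lambda_j}$ when the $\lambda_j$ are equally spaced translates of one window.
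\end{problem}

Sums of standard simplices are generalized permutohedra \cite{Pos,PRW}, and their faces are indexed by acyclic orientations of hypergraphs \cite{BBM}. For windows that are intervals, acyclicity can be tested on pairs of windows. This was shown in \cite{E+} for max-pooling and in \cite{BP} for arbitrary intervals; see \cite{B+} for an extension to all faces. The closed formulas of \cite{E+} need substantial further work, and the purpose of this paper is to remove that work. All our proofs are self-contained.

\subsection{One-dimensional input layers}

Fix a window size $k\ge1$ and a stride $s\ge1$, and put $\lambda_j=\{sj,\ldots,sj+k-1\}$ for $j\ge0$. Let $b_n=b_n^{(k,s)}$ be the number of vertices of $P_{n,k,s}=\sum_{j=0}^{n-1}\Delta_{\lambda_j}$. We set $b_0=1$ and $B(x)=\sum_{n\ge0}b_nx^n$. The main theorem of \cite{E+} is as follows.

\begin{theorem}[{\cite[Thm.\ 1.2]{E+}}]\label{thm:main}
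Let $k$ and $s$ be positive integers.
\begin{enumerate}
\item (Large strides.) If $\lceil k/2\rceil\le s\le k$, then
\[
B(x)=\frac{1}{1-kx+(k-s)(k-s-1)x^2}.
\]
\item (Proportional strides.) If $k=s(r+1)$ with $r\ge0$ an integer, then
\[
B(x)=\frac{1+(rs-s-2)x-(rs-1)x^{2}+sx^{r+1}}
{1-2(s+1)x+(s+1)^2x^{2}+sx^{r+1}-s^{2}(r+1)x^{r+2}+s(rs-1)x^{r+3}}.
\]
For $s=1$ this reads
\[
B(x)=\frac{1+(k-4)x-(k-2)x^2+x^k}{1-4x+4x^{2}+x^{k}-kx^{k+1}+(k-2)x^{k+2}}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{E+}, the only earlier one we know, starts from a description of the normal fan by preposets and encodes the vertices as walks with a $k\times k$ transfer matrix. Part (1) then follows from a direct count. Part (2) takes seven more lemmas, which compute the characteristic polynomial by block row reduction and a Schur complement, describe the powers of the matrix, and recover the numerator from the first $r+3$ terms of the sequence.

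We replace all of this by one auxiliary sequence, which counts the vertices for which the last maximum lies outside the next window. Two recurrences link it to $b_n$. Solving them proves both parts at once, and also gives a closed formula for the strides that Theorem~\ref{thm:main} leaves out (Theorem~\ref{thm:all}).

The other two enumerative theorems announced in \cite{E+} have short proofs as well. We include them for completeness; the proof of Theorem~\ref{thm:main} does not depend on them.

\begin{theorem}[{\cite[Thm.\ 1.3]{E+}}]\label{thm:facets}
The polytope $P_{n,k,s}$ has $(s+2)(n-1)+k$ facets when $k>s+1$, and $kn$ facets when $1<k\le s+1$.
\end{theorem}

\subsection{Two-dimensional input layers}

Take as windows all the $2\times2$ blocks of a $3\times n$ array, and let $V_n$ be the number of vertices of the corresponding sum of simplices. For $n=1$ the sum is empty and $V_1=1$.

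\begin{theorem}[{\cite[Thm.\ 1.4]{E+}}]\label{thm:2d}
We have
\[
\sum_{n\ge1}V_nx^n=\frac{x+x^2-x^3}{1-13x+31x^2-20x^3+4x^4}.
\]
\end{theorem}

The original proof uses a $14\times14$ matrix, corrected by a classification of long cycles. We instead keep track of the order induced on the last column, which accounts for cycles of all lengths together.

\subsection{Article outline}

Section~\ref{sec:background} translates vertices into words. In Section~\ref{sec:1d} we prove Theorem~\ref{thm:main} and then Theorem~\ref{thm:facets}. Section~\ref{sec:2d} contains the proof of Theorem~\ref{thm:2d}. In Section~\ref{sec:final} we answer a question from \cite{E+} and indicate which ingredients come from earlier work.

\section{Background and notation}\label{sec:background}

Let $\lambda_0,\ldots,\lambda_{n-1}$ be any nonempty subsets of $\Lambda$, and let $P=\sum_j\Delta_{\lambda_j}$. For $y\in\R^\Lambda$, write $\mu_j(y)$ for the set of positions of $\lambda_j$ at which $y$ is largest. A linear functional is maximized on a Minkowski sum by maximizing it on each summand. Hence the face of $P$ on which $\langle y,\cdot\rangle$ is maximal is
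\begin{equation}\label{eq:face}
P_y=\sum_j\Delta_{\mu_j(y)}.
\end{equation}

\begin{definition}
A word $(i_0,\ldots,i_{n-1})$ with $i_j\in\lambda_j$ is a \emph{response} if some $y\in\R^\Lambda$ satisfies $\mu_j(y)=\{i_j\}$ for all $j$. We call $i_j$ the \emph{winner} of the window $\lambda_j$.
\end{definition}

The following fact is standard; compare \cite[Thm.\ 2.18]{BBM}.

\begin{lemma}\label{lem:vertices}
The map $(i_0,\ldots,i_{n-1})\mapsto\sum_je_{i_j}$ is a bijection from the responses to the vertices of $P$.
\end{lemma}

\begin{proof}
By \eqref{eq:face}, $P_y$ is a point exactly when all the $\mu_j(y)$ are singletons, so the image is the set of vertices. If $y$ realizes a response, then every other word gives a strictly smaller value of $\sum_j y_{i_j}$, so the map is injective.
\end{proof}

\section{One-dimensional input layers}\label{sec:1d}

We return to $\lambda_j=\{sj,\ldots,sj+k-1\}$. If $s>k$ the windows are disjoint and $b_n=k^n$. The next result covers every other case.

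\begin{theorem}[All strides]\label{thm:all}
Let $1\le s\le k$. Write $k=qs+t$ with $0\le t<s$, and put $p(x)=(s-t)x^q+tx^{q+1}$. Then
\begin{equation}\label{eq:all}
B(x)=\frac{1+(k-2s-2)x-(k-s-1)x^2+p(x)}{\bigl(1-(s+1)x\bigr)^2+\bigl(1-kx+(k-s-1)x^2\bigr)\,p(x)}.
\end{equation}
\end{theorem}

\subsection{A local rule for responses}

\begin{lemma}\label{lem:local}
A word $(i_0,\ldots,i_{n-1})$ with $i_j\in\lambda_j$ is a response if and only if, for $0\le j<n-1$,
\begin{equation}\label{eq:local}
i_j\in\lambda_{j+1}\ \text{ and }\ i_{j+1}\in\lambda_j\quad\Longrightarrow\quad i_j=i_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:local} fails, a realizing vector would satisfy $y_{i_j}>y_{i_{j+1}}>y_{i_j}$, which is absurd.

Now assume \eqref{eq:local}. The word is weakly increasing, since $i_{j+1}<i_j$ would place both letters in $\lambda_j\cap\lambda_{j+1}$. Define heights by $h_0=0$ and
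\[
h_{j+1}-h_j=\begin{cases}
\phantom{-}0&\text{if } i_{j+1}=i_j,\\
-1&\text{if } i_{j+1}\in\lambda_j\setminus\{i_j\},\\
+1&\text{if } i_{j+1}\notin\lambda_j.
\end{cases}
\]
Equal letters are consecutive, so we may set $y_{i_j}=h_j$. At all other positions set $y_a=-n$, which is below every height. It remains to show that $h_l<h_j$ whenever $i_l\in\lambda_j\setminus\{i_j\}$.

If $l>j$, then for $j\le m<l$ we have $i_m\le i_{m+1}\le i_l\le\max\lambda_j\le\max\lambda_m$, so $i_{m+1}\in\lambda_m$. Thus no step from $h_j$ to $h_l$ goes up. If $l<j$, then for $l\le m<j$ we have $i_{m+1}\ge i_m\ge i_l\ge\min\lambda_j\ge\min\lambda_{m+1}$, so $i_m\in\lambda_{m+1}$. By \eqref{eq:local}, no step from $h_l$ to $h_j$ goes down. In both cases some step is nonzero, because $i_l\ne i_j$. Hence $h_l<h_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

Call a response of length $n$ \emph{closed} if it is empty or its last letter is not in the next window $\lambda_n$. Let $c_n$ be the number of closed responses of length $n$. Thus $b_0=c_0=1$, and we set $b_n=c_n=0$ for $n<0$. Lemma~\ref{lem:local} can be restated as follows.

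\begin{itemize}
\item[(R)] A closed response of length $n$ can be followed by any of the $k$ positions of $\lambda_n$. Any other response of length $n$ can be followed precisely by its own last letter or by one of the $s$ positions of $\lambda_n\setminus\lambda_{n-1}$.
\end{itemize}

\smallskip\noindent\emph{Deleting the last letter.} By (R),
\begin{equation}\label{eq:rec1}
b_{n+1}=kc_n+(s+1)(b_n-c_n)\qquad(n\ge0).
\end{equation}

\smallskip\noindent\emph{Deleting the last run.} A closed response of length $n\ge1$ ends in a letter $a=s(n-1)+u$ with $0\le u<s$. Fix $u$ and put $d_u=\lceil(k-u)/s\rceil$. For $1\le m\le n$, the position $a$ lies in $\lambda_{n-m}$ exactly when $m\le d_u$. So the response can be written uniquely as $\omega a^m$, where $1\le m\le d_u$ and $\omega$ is a response of length $n-m$ that does not end in $a$. Repeating a letter never violates \eqref{eq:local}, so the only constraint is that $a$ can follow $\omega$.

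If $m=n$, there is $b_0=c_0=1$ choice of $\omega$. For $m<n$, rule (R) gives two cases.
\begin{itemize}
\item If $m=d_u$, then $a\in\lambda_{n-m}\setminus\lambda_{n-m-1}$, and $\omega$ can be any response.
\item If $m<d_u$, then $a\in\lambda_{n-m}\cap\lambda_{n-m-1}$, and the possible $\omega$ are exactly the closed responses.
\end{itemize}
Therefore
\begin{equation}\label{eq:rec2}
c_n=\sum_{u=0}^{s-1}\Bigl(b_{n-d_u}+\sum_{m=1}^{d_u-1}c_{n-m}\Bigr)\qquad(n\ge1).
\end{equation}

\smallskip\noindent\emph{Solving.} We have $d_u=q+1$ for $u<t$ and $d_u=q$ for $u\ge t$, so $\sum_ux^{d_u}=p$. With $C=\sum_nc_nx^n$, the two recurrences say that
\[
B=1+(s+1)xB+(k-s-1)xC,\qquad C=1+pB+\frac{sx-p}{1-x}\,C.
\]
Put $z=1-(s+1)x$ and $w=(k-s-1)x(1-x)$. The equations become
\[
zB-1=(k-s-1)xC,\qquad (z+p)C=(1-x)(1+pB).
\]
Eliminating $C$ gives $(z+p)(zB-1)=w(1+pB)$, that is,
\[
B=\frac{z+w+p}{z^2+(z-w)p}.
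\]
This is \eqref{eq:all}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $k=s(r+1)$, then $p=sx^{r+1}$ and $k-s-1=rs-1$. With these substitutions, \eqref{eq:all} is the formula in part (2).

For part (1), put $\ell=k-s$ and $\gamma=\ell(\ell-1)$. Since $0\le\ell\le s$, we have $p=(s-\ell)x+\ell x^2$. The numerator of \eqref{eq:all} is then $(1-x)^2$, and the denominator is
\[
1-(k+2)x+(1+2k+\gamma)x^2-(k+2\gamma)x^3+\gamma x^4=(1-x)^2(1-kx+\gamma x^2).
\]
Cancelling $(1-x)^2$ finishes the proof. \qed

\medskip
In the range of part (1) we also recover the recurrence $b_{n+2}=kb_{n+1}-\gamma b_n$ and the explicit form given in \cite[Thm.\ 4.2]{E+}. The latter can be written as $b_n=(\rho_+^{n+1}-\rho_-^{n+1})/(\rho_+-\rho_-)$, where $\rho_\pm=\frac12\bigl(k\pm\sqrt{k^2-4\gamma}\bigr)$.

\begin{example}
The pair $(k,s)=(5,2)$ is in neither case of Theorem~\ref{thm:main}. Here $p=x^2+x^3$, and after cancelling $(1-x)^2$ in \eqref{eq:all} we get
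\[
B(x)=\frac{1+x}{1-4x+x^2+2x^3}=1+5x+19x^2+69x^3+247x^4+881x^5+\cdots,
\]
in agreement with \cite[Table 1]{E+}.
\end{example}

\subsection{Number of facets}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
If $1<k\le s$, then $P=P_{n,k,s}$ is a product of $n$ simplices with $k$ facets each. So assume $k\ge s+1$, and let $\Lambda=\{0,\ldots,K-1\}$ with $K=s(n-1)+k$. Any two adjacent positions then share a window.

Given $y$, join two positions if they lie in a common set $\mu_j(y)$. By \eqref{eq:face}, $\dim P_y$ is $K$ minus the number of components of this graph on $\Lambda$. In particular $\dim P=K-1$, and facets have two components. Since $y$ is constant on components, the normal vector of a facet takes two values. After scaling and adding a constant, it is $0$ on a nonempty proper subset $A\subset\Lambda$ and $1$ elsewhere, and the facet determines $A$.

For such a vector, $\mu_j(y)$ is $\lambda_j$ if $\lambda_j\subseteq A$, and is $\lambda_j\setminus A$ otherwise. So we must count the sets $A$ such that
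\begin{itemize}
\item[(i)] the windows contained in $A$ connect $A$, and
\item[(ii)] the sets $\lambda_j\setminus A$ connect $\Lambda\setminus A$.
\end{itemize}
Condition (i) says that $A$ is a single position or a union of consecutive windows; either way it is an interval. If this interval contains $0$ or $K-1$, then (ii) holds. This gives $2(n-1)$ unions of windows and two singletons.

Otherwise, (ii) holds exactly when some window contains both neighbors of $A$. This forces $|A|<k$, so $A=\{a\}$ with $0<a<K-1$. If $k>s+1$, any three consecutive positions share a window, so all $K-2$ values of $a$ qualify, for a total of $2(n-1)+K=(s+2)(n-1)+k$. If $k=s+1$, exactly the $n-1$ multiples of $s$ fail, leaving $(s+1)(n-1)+k=kn$.
\end{proof}

\section{Two-dimensional input layers}\label{sec:2d}

Choose a winner in each $2\times2$ window of a $3\times n$ array, and draw an arrow from it to the other three positions of that window. The choice is a response exactly when this digraph is acyclic, because an acyclic digraph has a linear extension. We write $\alpha\succ\beta$ if there is a directed path from $\alpha$ to $\beta$.

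Let $a,b,c$ be the positions of column $n$, from top to bottom. Among the $V_n$ responses, let
\[
X_n=\#\{a\succ b\},\qquad Y_n=\#\{b\succ a\},\qquad T_n=\#\{b\succ a\text{ or }c\succ a\}.
\]
Reflecting the array exchanges $a$ and $c$ and preserves all counts. We have $X_1=Y_1=T_1=0$, and we set $V_0=0$.

\subsection{Adding a column}

Let $a',b',c'$ be the positions of column $n+1$. To extend a response we choose winners $u\in\{a,b,a',b'\}$ and $v\in\{b,c,b',c'\}$, which create six \emph{new} arrows.

\begin{lemma}\label{lem:column}
\begin{enumerate}
\item The pair $(u,v)$ extends a given response if and only if $\{u,v\}\neq\{b,b'\}$ and there are no $\alpha,\beta\in\{a,b,c\}$ with a new path from $\alpha$ to $\beta$ and an old path from $\beta$ to $\alpha$.
\item In the extended response, $a'\succ b'$ if and only if $u=a'$, and $b'\succ a'$ if and only if $u=b'$. Moreover, $a'\succ c'$ implies $a'\succ b'$. The reflected statements hold for $v$.
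\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cycle of new arrows must be $u\to v\to u$, and this occurs exactly when $\{u,v\}=\{b,b'\}$. Any other simple cycle alternates between old and new paths, switching at distinct points of $\{a,b,c\}$. The number of switches is even and at most three, so it is two.

(2) The position $a'$ lies in only one window. So an arrow leaves $a'$ only if $u=a'$, in which case $a'\to b'$. This proves the first and third claims. If $u=b'$, then $b'\to a'$. If $u\ne b'$, a path from $b'$ to $a'$ would pass through $u$, and would form a cycle with $u\to b'$.
\end{proof}

By part (1), each of the four pairs with $u\in\{a',b'\}$ and $v\in\{b',c'\}$ extends every response. Apply this, together with part (2), one column earlier. We find that if we prescribe one of $a\succ b$, $b\succ a$ and also one of $c\succ b$, $b\succ c$, then exactly $V_{n-1}$ responses on $n$ columns satisfy both. We also find that $c\succ a$ implies $c\succ b$. Both statements are trivially true for $n=1$.

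Inclusion--exclusion now gives the number of responses extended by each of the $14$ admissible pairs. Pairs in the same row of the table are reflections of each other, except in the last row, and the middle column refers to the first pair listed.
\[
\begin{array}{lll}
\hline
(u,v)&\text{old relations excluded}&\text{responses extended}\\ \hline
(a,b),\ (b,c)& b\succ a,\ \ c\succ b,\ \ c\succ a& V_n-X_n-Y_n+V_{n-1}\\
(a,c)& b\succ a,\ \ b\succ c& V_n-2Y_n+V_{n-1}\\
(b,b)& a\succ b,\ \ c\succ b& V_n-2X_n+V_{n-1}\\
(a,b'),\ (b',c)& b\succ a,\ \ c\succ a& V_n-T_n\\
(a,c'),\ (a',c)& b\succ a& V_n-Y_n\\
(b,c'),\ (a',b)& a\succ b& V_n-X_n\\
\{a',b'\}\times\{b',c'\}&\text{none}&V_n\\ \hline
\end{array}
\]

\subsection{Proof of Theorem~\ref{thm:2d}}

Sum the table over all pairs, over those with $u=a'$, and over those with $u=b'$. By Lemma~\ref{lem:column}(2), for $n\ge1$,
\begin{align*}
V_{n+1}&=14V_n-6X_n-6Y_n-2T_n+4V_{n-1},\\
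X_{n+1}&=4V_n-X_n-Y_n,\\
Y_{n+1}&=3V_n-T_n.
\end{align*}

Next we compute $T_{n+1}-Y_{n+1}$, the number of extended responses with $c'\succ a'$ but not $b'\succ a'$. These have $v=c'$ and $u\in\{a,b\}$. If $u=b$, then $c'\to b\to a'$, so all $V_n-X_n$ extensions count. If $u=a$, the old response must avoid $b\succ a$. A path from $c'$ to $a'$ then has to run through $c$ and along an old path to $a$, so $T_n-Y_n$ extensions count. Hence
\[
T_{n+1}=(3V_n-T_n)+(V_n-X_n)+(T_n-Y_n)=X_{n+1},
\]
and $T_n=X_n$ for all $n\ge1$.

The generating functions $V,X,Y$ of the three remaining sequences therefore satisfy
\[
V=x+x(14V-8X-6Y)+4x^2V,\qquad X=x(4V-X-Y),\qquad Y=x(3V-X).
\]
With $D=1+x-x^2$, the last two equations give $X=(4x-3x^2)V/D$ and $Y=(3x-x^2)V/D$. The first then gives
\[
V=\frac{xD}{(1-14x-4x^2)D+50x^2-30x^3}=\frac{x+x^2-x^3}{1-13x+31x^2-20x^3+4x^4},
\]
as claimed. \qed

\section{Final remarks}\label{sec:final}

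\subsection{A combinatorial proof of the initial recurrence}

For $k=s(r+1)$, it is asked in \cite[Sec.\ 6.2]{E+} whether the relation
\[
b_{m+1}=2(s+1)b_m-(s+1)^2b_{m-1}\qquad(2\le m\le r+1)
\]
has a combinatorial proof. The two deletions provide one, for any $s\le k$ and $2\le m\le q=\lfloor k/s\rfloor$. When $1\le n\le q$, deleting the last run of a closed response of length $n$ leaves an arbitrary shorter closed response, so $c_n=s(c_0+\cdots+c_{n-1})$. Hence $c_m=(s+1)c_{m-1}$. By \eqref{eq:rec1} we have $b_{m+1}-(s+1)b_m=(k-s-1)c_m$, and the relation follows.

\subsection{Relation to earlier arguments}

The statement of Lemma~\ref{lem:local} is due to \cite[Lem.\ 4.8]{E+}, where it is proved by shortening cycles; we write down a realizing vector instead. A matrix form of \eqref{eq:rec1} appears in \cite[Lem.\ 4.13]{E+}. The step we add is \eqref{eq:rec2}, which closes the system and makes determinants and matrix powers unnecessary. Splitting a word into runs is itself a classical device; see \cite{FS}.

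Conditions (i) and (ii) in the facet count are an instance of the familiar description of facets by connected restrictions and contractions; compare \cite{FeS}. In two dimensions, the plan of adding one column at a time comes from \cite{E+}, and the identity $T_n=X_n$ corresponds to \cite[Prop.\ 5.15(b)]{E+}.

\begin{thebibliography}{99}

\bibitem{B+}
J.~Bastidas, F.~G\'elinas, V.~Pilaud, G.~Poullot, A.~Sack, and E.~Tzanaki,
\emph{Interval hypergraphic polytopes (or deformed associahedra), Tamari interval posets, and weeping willows}, arXiv:2606.18376, 2026.

\bibitem{BBM}
C.~Benedetti, N.~Bergeron, and J.~Machacek,
\emph{Hypergraphic polytopes: combinatorial properties and antipode}, J. Comb. \textbf{10} (2019), 515--544.

\bibitem{BP}
N.~Bergeron and V.~Pilaud,
\emph{Interval hypergraphic lattices}, arXiv:2411.09832, 2024.

\bibitem{E+}
L.~Escobar, P.~Gallardo, J.~Gonz\'alez Anaya, J.~L.~Gonz\'alez, G.~Mont\'ufar, and A.~H.~Morales,
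\emph{Enumeration of max-pooling responses with generalized permutohedra}, arXiv:2209.14978, 2022.

\bibitem{FeS}
E.~M.~Feichtner and B.~Sturmfels,
\emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. \textbf{62} (2005), 437--468.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{MPCB}
G.~Mont\'ufar, R.~Pascanu, K.~Cho, and Y.~Bengio,
\emph{On the number of linear regions of deep neural networks}, Advances in Neural Information Processing Systems \textbf{27}, 2014.

\bibitem{MRZ}
G.~Mont\'ufar, Y.~Ren, and L.~Zhang,
\emph{Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022), 618--649.

\bibitem{Pos}
A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{PRW}
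A.~Postnikov, V.~Reiner, and L.~Williams,
\emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\end{thebibliography}

\end{document}
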